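\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}[subsection]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}

\title{Automorphisms of Torelli Groups via Handles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mapping class groups, Torelli groups, point-pushing}
\subjclass[2020]{Primary 57K20; Secondary 20F28}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of McCarthy and Vautaw that, for a closed
orientable surface of genus at least $3$, every automorphism of the Torelli
group comes from a homeomorphism. The Dehn--Nielsen--Baer theorem supplies a
homeomorphism on the complement of each one-holed torus, and a single check on
the Lickorish generators shows that these homeomorphisms fit together. The
proof is the same in every genus, and it uses no rigidity theorem for a complex
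of curves.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a closed, connected, orientable surface and $g$ is its
genus. We write $\M^*$ for the group of all homeomorphisms of $S$ modulo
isotopy, $\M$ for its orientation preserving subgroup, and $\T$ for the Torelli
group, the kernel of the action of $\M$ on $H_1(S;\mathbb{Z})$.

Conjugation by an element of $\M^*$ is an automorphism of $\T$, and for
$g \neq 2$ there are no others. For $g \leq 1$ this holds because $\T = 1$.
Genus $2$ must be excluded: there $\T$ is free of infinite rank \cite{me}, so it
has uncountably many automorphisms.

Farb announced the result for $g \geq 4$, and Farb and Ivanov treated subgroups
of finite index for $g \geq 5$ \cite{fiv1}, \cite{fiv2}. McCarthy and Vautaw
\cite{mv}, building on Vautaw's thesis \cite{v2}, proved it for all $g \geq 3$.
Other proofs in this range are due to Brendle and Margalit \cite{bm1},
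\cite{bm2} and to Kida \cite{k}. These arguments share three stages. First,
separating twists and bounding pair maps are characterized algebraically, using
the maximal rank of an abelian subgroup of $\T$. Next, an action on
nonseparating circles is constructed and shown to be well defined. This takes a
case analysis of intersecting bounding pairs in \cite{mv}, and a
characterization of sharing pairs together with Harer's arc complex in
\cite{bm1}. Last, one applies Ivanov's theorem on automorphisms of the complex
of curves \cite{iv3}, or Irmak's extension of it \cite{i}.

Our purpose is to give a proof which needs neither the rank computation, nor
the action on nonseparating circles, nor the theorems of Ivanov and Irmak.

\begin{mainthm}[McCarthy--Vautaw]\label{thm:main}
Suppose that $g \neq 2$. For every automorphism $\Psi$ of $\T$ there is an
element $h$ of $\M^*$ such that $\Psi(f) = hfh^{-1}$ for all $f \in \T$.
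\end{mainthm}

Call a one-holed torus in $S$ a \emph{handle}. Collapsing a handle $H$ to a
point gives a closed surface $S/H$. We show that $\Psi$ permutes the twists
about boundaries of handles, and that it respects the maps which push a handle
around the rest of $S$. It therefore induces isomorphisms between the groups
$\pi_1(S/H)$, and these are induced by homeomorphisms. The homeomorphisms
belonging to two disjoint handles can be glued together. The result does not
change when the pair of handles is moved by a Lickorish generator, so it is
independent of the pair. This is the element $h$. Apart from the textbook
material recalled in Section \ref{sec:prelims}, the proof is self-contained. It
does not recover the stronger results on commensurators in \cite{fiv2},
\cite{bm2} and \cite{k}.

Several ingredients come from earlier work. Realizing an automorphism through
its action on a point-pushing subgroup is the method used for two-holed tori in
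\cite[Section 3]{mv}, where it is credited to Vautaw. It also appears in
\cite{iivm}, and Akin \cite{a} used it to avoid the complex of curves for the
mapping class group of a once-punctured surface. Recognizing twists by the
centers of their centralizers is Ivanov's idea \cite{iv1}, applied to $\T$ in
\cite{v2} and \cite{fiv1}. A nonseparating circle is located by two handles in
both \cite{mv} and \cite{bm1}. Replacing a connectivity argument by a check on
generators is Putman's trick \cite{p}. As far as we know, the new points are
the recognition of handles and their pushes in Section \ref{sec:perm} and the
gluing in Sections \ref{sec:models} and \ref{sec:homeo}.

\section{Preliminaries}\label{sec:prelims}

From now on $g \geq 3$. A \emph{circle} is an essential simple closed curve.
Subsurfaces are compact and connected, with essential boundary. Circles and
subsurfaces are taken up to isotopy, and a mapping class \emph{fixes} one if it
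preserves its isotopy class. A \emph{system} is a set of distinct disjoint
circles, and its \emph{pieces} are the components of $S$ cut along it. The
restriction of a map to a piece or subsurface is \emph{trivial} if it is
isotopic to the identity, the isotopy being free to move the boundary.

We write $D_a$ for the Dehn twist about $a$, $i(\cdot,\cdot)$ and
$\langle\cdot,\cdot\rangle$ for geometric and algebraic intersection, and
$C(z)$ for the centralizer of $z$ in $\T$. A \emph{multitwist} is a product of
powers of the twists about the circles of a system. A \emph{bounding pair} is a
system of two nonseparating circles $a,b$ whose union separates $S$, and
$D_aD_b^{-1}$ is then a \emph{bounding pair map}. Bounding pair maps and the
maps $D_c^{\pm1}$ with $c$ separating are the \emph{elementary twists}. They
lie in $\T$.

The first group of facts is in \cite[Chapters 2--4 and 6]{fm}.

\begin{prop}[Twists]\label{prop:twists}\leavevmode
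\begin{enumerate}
\item We have $fD_af^{-1} = D_{f(a)}^{\pm1}$, with sign $+$ exactly when $f$
preserves orientation. The twists $D_a$ and $D_b$ commute if and only if
$i(a,b)=0$. If $i(a,b) \neq 0$, the circles $D_a^n(b)$ are distinct. A
multitwist $\prod D_c^{n_c}$ with all $n_c \neq 0$ determines its circles and
exponents. These facts also hold for nonperipheral circles on punctured
surfaces.
\item With a suitable sign convention, $\prod D_c^{n_c}$ acts on $H_1(S)$ by
$x \mapsto x + \sum n_c\langle c,x\rangle c$.
\item An element of $\M$ which preserves each circle and each piece of a
system, and is trivial on each piece, is a multitwist about that system.
\item A homeomorphism of a one-holed torus which acts trivially on first
homology is isotopic to the identity.
\item The group $\M$ has trivial center. It is generated by the twists about
the \emph{Lickorish circles} $a_1,\dots,a_g$, $b_1,\dots,b_g$,
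$c_1,\dots,c_{g-1}$. Here $a_j$ crosses $b_j$ once, $c_j$ crosses each of $b_j$
and $b_{j+1}$ once, and all other pairs are disjoint.
\end{enumerate}
\end{prop}

Next is Thurston's classification \cite{flp}, with the canonical reduction
systems of \cite{blm}, in the form it takes for maps acting trivially on
homology \cite[Chapters 1 and 7]{iv2}.

\begin{prop}[Reduction systems]\label{prop:thurston}
Each $z \in \T$ has a possibly empty system $\sigma(z)$, whose pieces we call
the pieces of $z$, with the following properties.
\begin{enumerate}
\item If $z$ fixes a circle $x$, then $i(x,c)=0$ for all $c \in \sigma(z)$. If
$z$ is a multitwist, then $\sigma(z)$ consists of its circles with nonzero
exponent.
\item Every element of $C(z)$ preserves each circle of $\sigma(z)$ and each
piece of $z$.
\item On each of its pieces, $z$ is trivial or pseudo-Anosov. A pseudo-Anosov
class fixes no nonperipheral circle. A class commuting with it multiplies its
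unstable measured foliation by a positive scalar, and for the pseudo-Anosov
class itself this scalar is not $1$.
\end{enumerate}
\end{prop}

An elementary twist has two pieces, which we call its \emph{sides}. Their
genera are positive, with sum $g$ for a separating twist and $g-1$ for a
bounding pair map.

Finally, we recall the Birman exact sequence, Johnson's version of it
\cite{j}, and the Dehn--Nielsen--Baer theorem. See
\cite[Sections 1.4, 4.2 and 8.1]{fm}.

\begin{prop}[Pushing]\label{prop:push}
Let $F$ be a compact, connected, orientable surface with $\chi(F)<0$, and let
$p$ be an interior point. Let $\M^*(F,p)$ be the group of homeomorphisms of the
pair $(F,p)$ modulo isotopy.
\begin{enumerate}
\item Pushing $p$ along loops identifies $\pi_1(F,p)$ with a normal subgroup of
$\M^*(F,p)$. The map induced on $\pi_1$ by a homeomorphism of pointed surfaces
becomes conjugation by that homeomorphism. A simple loop becomes
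$D_aD_b^{-1}$, where $a$ and $b$ bound an annular neighborhood of the loop.
\item The centralizer of $\pi_1(F,p)$ in $\M^*(F,p)$ is trivial.
\item If $F$ is closed, every automorphism of $\pi_1(F,p)$ is induced by a
homeomorphism of $(F,p)$.
\item Let $F$ be closed, and let $W$ be $F$ minus an open disc about $p$. In
the mapping class group of $W$ relative to $\partial W$, the preimage of
$\pi_1(F,p)$ is the fundamental group of the unit tangent bundle of $F$. The
fiber, which generates the kernel of the map to $\pi_1(F,p)$, is the twist
about $\partial W$.
\end{enumerate}
\end{prop}

\section{Handles}\label{sec:handles}

In this section, we record what it means for a mapping class to fix handles.
Since $g \geq 3$, a handle $H$ is determined by its boundary. Put
$D_H = D_{\partial H}$. An element of $\M$ commutes with $D_H$ exactly when it
fixes $H$. Distinct handles $H$ and $K$ are disjoint exactly when $D_H$ and
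$D_K$ commute. Otherwise we say that they \emph{cross}.

\begin{prop}\label{prop:onehandle}
If $z \in \T$ fixes a handle $H$, then $z$ is trivial on $H$, and $H$ lies in a
piece of $z$. In particular, the handles fixed by an elementary twist are
exactly those lying in its sides.
\end{prop}

\begin{proof}
As $H_1(H)$ injects into $H_1(S)$, Proposition \ref{prop:twists}(d) shows that
$z$ is trivial on $H$. Thus $H$ is a regular neighborhood of two circles which
cross once and are fixed by $z$. These circles miss $\sigma(z)$ by Proposition
\ref{prop:thurston}(a).
\end{proof}

\begin{prop}\label{prop:rigid}
Let $R$ be a subsurface of positive genus which is not a handle, possibly $S$
itself. Suppose that $u \in \M^*$ fixes every handle in $R$.
\begin{enumerate}
\item The class $u$ fixes every circle in $R$ which does not separate $R$, and
$u \in \M$.
\item If $R$ has exactly two boundary components, and $u$ preserves $R$ and
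each of them, then $u$ is trivial on $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $a$ be such a circle, and choose a handle $X \subset R$ containing it.
Since $R$ is not a handle, $\partial X$ is nonperipheral in $R$ cut along $a$.
So some circle $c$ in $R \setminus a$ has $i(c,\partial X) \neq 0$, and
$Y = D_c(X)$ is a second handle in $R$ containing $a$. Two distinct
nonseparating circles in a handle fill it, so $a$ is the only nonseparating
circle lying in both $X$ and $Y$. Hence $u(a)=a$.

Now take $b$ in $R$ crossing $a$ once. Then $u$ fixes $a$, $b$ and $D_a(b)$. If
$u$ reversed orientation, it would send $D_a(b)$ to the different circle
$D_a^{-1}(b)$.

(b) Collapse one boundary component of $R$ to a point $p$, obtaining a surface
$F$. The group $\pi_1(F,p)$ is generated by nonseparating simple loops, hence
by maps $D_aD_b^{-1}$ with $a$ and $b$ nonseparating in $R$. By (a), the class
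of $u$ in $\M^*(F,p)$ commutes with these maps. It is trivial by Proposition
\ref{prop:push}(b).
\end{proof}

The handles $X$ and $Y$ above show that every such $R$ contains two crossing
handles.

\section{Centralizers}\label{sec:cent}

In this section, we collect the properties of centralizers by which handles and
bounding pairs will be recognized.

For a handle $H$, the closed surface $S/H$ has genus $g-1 \geq 2$ and a base
point $p$, the image of $H$. Put $\pi_H = \pi_1(S/H,p)$. Collapsing $H$ defines
a homomorphism $C(D_H) \rightarrow \M^*(S/H,p)$, whose kernel is
$\langle D_H\rangle$ by Propositions \ref{prop:onehandle} and
\ref{prop:twists}(c). We may therefore regard
\[ \Gamma_H = C(D_H)/\langle D_H\rangle \]
as a subgroup of $\M^*(S/H,p)$.

A \emph{push of $H$} is a bounding pair map having a side of genus one which
contains $H$. Such sides are precisely the preimages in $S$ of annular
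neighborhoods of nonseparating simple loops at $p$. By Proposition
\ref{prop:push}(a), the images of the pushes of $H$ generate $\pi_H$. In
particular, $\pi_H$ is a normal subgroup of $\Gamma_H$.

\begin{prop}\label{prop:handlecent}
Let $H$ be a handle.
\begin{enumerate}
\item The center of $C(D_H)$ is $\langle D_H\rangle$.
\item No two nontrivial normal subgroups of $\Gamma_H$ centralize each other.
\item Every homomorphism $C(D_H) \rightarrow \mathbb{R}$ vanishes on $D_H$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The centralizer of $\pi_H$ is trivial, so $\Gamma_H$ has trivial center.

(b) (Compare \cite[Section 1]{a}.) For the same reason, a nontrivial normal
subgroup $N$ satisfies $1 \neq [N,\pi_H] \subset N \cap \pi_H$. So it suffices
to prove the assertion for the closed hyperbolic surface group $\pi_H$. There
the centralizer of a nontrivial element is cyclic, while a nontrivial normal
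subgroup is never cyclic.

(c) By Proposition \ref{prop:push}(d), the subgroup of $C(D_H)$ generated by
$D_H$ and the pushes of $H$ is an image of the fundamental group of the unit
tangent bundle of $S/H$, with the fiber going to $D_H$. This bundle has Euler
number $4-2g \neq 0$, so $D_H^{2g-4}$ is a product of commutators in $C(D_H)$.
\end{proof}

\begin{prop}\label{prop:bpcent}
If $t = D_aD_b^{-1}$ is a bounding pair map, then the center of $C(t)$ is
$\langle t\rangle$.
\end{prop}

\begin{proof}
A central element $u$ preserves $a$, $b$ and both sides, by Proposition
\ref{prop:thurston}(b). It fixes each handle $X$ in either side, because
$D_X \in C(t)$. By Proposition \ref{prop:rigid}(b) it is trivial on both sides,
so $u = D_a^mD_b^n$. As $u$ acts trivially on homology, $m+n=0$.
\end{proof}

\section{Elementary twists}\label{sec:elem}

In this section, we give a criterion for an element of $\T$ to be an elementary
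twist. The step concerning multitwists is a special case of a theorem of Vautaw
\cite{v1}, who also argues with the dual graph. We include its proof.

\begin{prop}\label{prop:elem}
Let $z \neq 1$ be an element of $\T$ which generates the center of $C(z)$.
Suppose that either
\begin{itemize}
\item[(i)] $z$ has no pseudo-Anosov piece, or
\item[(ii)] $z$ fixes each of $g-1$ disjoint handles.
\end{itemize}
Then $z$ is an elementary twist.
\end{prop}

\begin{proof}
Suppose first that $\sigma(z)$ contains a separating circle or a bounding pair,
and let $t$ be a corresponding elementary twist. By Proposition
\ref{prop:thurston}(b), $t$ lies in the center of $C(z)$, so $t = z^n$ with
$n \neq 0$. Since $t$ is trivial on each piece of $z$, no piece is
pseudo-Anosov. Thus $z$ is a multitwist, and comparing exponents gives
$n = \pm1$, as required.

It remains to exclude the opposite case. Let $G$ be the connected graph with a
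vertex for each piece of $z$ and an edge for each circle of $\sigma(z)$. We are
now assuming that $G$ cannot be disconnected by deleting one or two edges.

Assume (i), so that $z = \prod_{c \in \sigma(z)} D_c^{n_c}$. Each edge $a$ is
the only common edge of two cycles in $G$. Indeed, if $a$ is a loop, take it
twice. Otherwise, Menger's theorem joins its ends by two paths in $G - a$ with
no edge in common. Realize the two cycles by oriented closed curves $x$ and $y$
in $S$, each crossing the circles of its cycle once and missing the other
circles of $\sigma(z)$. Then
\[ 0 = \langle z(x)-x,\,y\rangle
     = \sum_c n_c\langle c,x\rangle\langle c,y\rangle = \pm n_a. \]
Hence $z=1$, a contradiction.

Assume (ii). By Proposition \ref{prop:onehandle}, the genera of the pieces have
sum at least $g-1$. This sum is $g$ minus the first Betti number of $G$. So $G$
has no more edges than vertices, and some vertex has valence at most $2$.
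Deleting the edges at this vertex does not disconnect $G$, so it is the only
vertex. The only piece contains a handle on which $z$ is trivial, so it is not
pseudo-Anosov. Thus (i) holds, and we have the same contradiction.
\end{proof}

\section{Induced permutation of the handles}\label{sec:perm}

Fix an automorphism $\Psi$ of $\T$ for the rest of the paper. In this section,
we show that $\Psi$ permutes the handles and respects their pushes.

\begin{prop}\label{prop:perm}
There is a permutation $\Psi_*$ of the set of handles such that
$\Psi(D_H) = D_{\Psi_*(H)}^{\pm1}$ for each handle $H$. It preserves
disjointness and crossing, and
\[ \Psi_*(f(H)) = \Psi(f)(\Psi_*(H)) \qquad \text{for all } f \in \T. \]
\end{prop}

The sign is allowed to depend on $H$, and we shall never need to determine it.

\begin{proof}
Let $z = \Psi(D_H)$. The three assertions of Proposition \ref{prop:handlecent}
carry over to $z$, $C(z)$ and $C(z)/\langle z\rangle$.

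If $z$ had a pseudo-Anosov piece, then $C(z)$ would act on its unstable
measured foliation by positive scalars. The logarithm of the scalar would be a
homomorphism $C(z) \rightarrow \mathbb{R}$ not vanishing on $z$, contrary to
(c). By (a) and Proposition \ref{prop:elem}, $z$ is an elementary twist.

For each side of $z$, consider the group generated by the twists $D_X$, with
$X$ a handle in that side. These two groups are normal in $C(z)$ and centralize
each other. If neither side were a handle, each side would contain crossing
handles. Both groups would then be nonabelian, and so have nontrivial image in
$C(z)/\langle z\rangle$, contrary to (b). Hence one side is a handle
$\Psi_*(H)$, and $z = D_{\Psi_*(H)}^{\pm1}$.

The same construction for $\Psi^{-1}$ gives an inverse of $\Psi_*$.
Disjointness and crossing are preserved because they are detected by
commutation. The formula follows by applying $\Psi$ to
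$D_{f(H)} = fD_Hf^{-1}$.
\end{proof}

The next proof uses the test for lying on the same side from
\cite[Section 3]{bm1}.

\begin{prop}\label{prop:pushes}
If $t$ is a push of $H$, then $\Psi(t)$ is a push of $\Psi_*(H)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:perm}, $\Psi_*$ carries the handles fixed by $t$ onto
those fixed by $\Psi(t)$. The largest number of disjoint fixed handles is $g-1$
for a bounding pair map and $g$ for a separating twist. Hence $\Psi(t)$ is an
elementary twist, by Propositions \ref{prop:bpcent} and \ref{prop:elem}, and it
must be a bounding pair map.

We claim that a bounding pair map fixing $H$ fails to be a push of $H$ if and
only if it fixes handles $K$ and $L$ such that $K$ is disjoint from $H$ and $L$
crosses both $H$ and $K$. Indeed, given $K$ and $L$, all three handles lie in
one side, which thus has genus at least $2$. Conversely, suppose that the side
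containing $H$ has genus at least $2$. In that side, choose $K$ disjoint from
$H$, and choose $L$ containing a band sum of a nonseparating circle in $H$ with
one in $K$. This proves the claim. The condition in the claim is preserved by
$\Psi_*$ and by its inverse, so the proposition follows.
\end{proof}

\section{Local models}\label{sec:models}

In this section, we realize $\Psi_*$ by a homeomorphism on the complement of
one handle, and then on the complements of two disjoint handles at once. Call
$h \in \M^*$ a \emph{model at $H$} if $h(X) = \Psi_*(X)$ for $X=H$ and for
every handle $X$ disjoint from $H$. If $h$ is a model at $H$ and $w$ is
supported in $H$, then $hw$ is again a model at $H$.

\begin{prop}\label{prop:model}
There is a model at every handle $H$.
\end{prop}

\begin{proof}
Let $H' = \Psi_*(H)$. By Proposition \ref{prop:perm}, $\Psi$ induces an
isomorphism $\psi : \Gamma_H \rightarrow \Gamma_{H'}$. By Proposition
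\ref{prop:pushes}, applied to $\Psi$ and to $\Psi^{-1}$, we have
$\psi(\pi_H) = \pi_{H'}$. Proposition \ref{prop:push}(c) gives a homeomorphism
of pointed surfaces $\bar h : S/H \rightarrow S/H'$ such that
$\psi(\gamma) = \bar h\gamma\bar h^{-1}$ for all $\gamma \in \pi_H$. For
$f \in \Gamma_H$ and $\gamma \in \pi_H$ we then have
\[ \psi(f)\,\psi(\gamma)\,\psi(f)^{-1} = \bar h f\gamma f^{-1}\bar h^{-1}
   = (\bar h f\bar h^{-1})\,\psi(\gamma)\,(\bar h f\bar h^{-1})^{-1}. \]
As $\pi_{H'}$ has trivial centralizer, $\psi(f) = \bar h f\bar h^{-1}$.

After an isotopy, $\bar h$ comes from a homeomorphism between the closed
complements of $H$ and $H'$. Extend this in any way to a homeomorphism $h$ of
$S$ with $h(H)=H'$. If $X$ is a handle disjoint from $H$, then taking $f = D_X$
gives $D_{\Psi_*(X)} = D_{h(X)}^{\pm1}$ on the punctured surface
$S \setminus H'$. Hence $h(X) = \Psi_*(X)$.
\end{proof}

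\begin{prop}\label{prop:glue}
If $H$ and $K$ are disjoint handles, then some element of $\M^*$ is a model at
both.
\end{prop}

\begin{proof}
Let $h$ and $k$ be models at $H$ and $K$. Let $R$ be the closed complement of
$H \cup K$. It has genus $g-2 \geq 1$ and two boundary components. The class
$k^{-1}h$ fixes $H$, $K$ and every handle in $R$, so it is trivial on $R$ by
Proposition \ref{prop:rigid}(b). Thus $k^{-1}h = vw$, with $v$ supported in $K$
and $w$ supported in $H$. The element $kv = hw^{-1}$ is a model at both
handles.
\end{proof}

\section{Induced homeomorphism of the surface}\label{sec:homeo}

In this section, we show that one model serves for all handles, and we deduce
Theorem \ref{thm:main}.

\begin{prop}\label{prop:global}
There is an element $h$ of $\M^*$ such that $h(X) = \Psi_*(X)$ for every handle
$X$.
\end{prop}

\begin{proof}
In terms of the Lickorish circles, let $H \subset U$ be regular neighborhoods
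of $a_1 \cup b_1$ and $a_1 \cup b_1 \cup c_1$. Let $K \subset V$ be regular
neighborhoods of $a_g \cup b_g$ and $a_g \cup b_g \cup c_{g-1}$. Then $H$ and
$K$ are handles, and $U$ and $V$ are two-holed tori, disjoint because
$g \geq 3$. For each $f \in \M$, use Proposition \ref{prop:glue} to choose a
model $h_f$ at both $f(H)$ and $f(K)$.

We claim that $h_{fs} = h_f$ whenever $s$ is the twist about a Lickorish
circle. That circle cannot be both $c_1$ and $c_{g-1}$, so by symmetry we may
assume that it is not $c_1$. Then $s(H) = H$. Also $s(K) \subset V$, since
either $s$ fixes $K$, or $s = D_{c_{g-1}}$ is supported in $V$.

Let $W$ be the closed complement of $H$. Both $h_f$ and $h_{fs}$ are models at
$f(H)$, so both agree with $\Psi_*$ on the handles in $f(W)$. Each is also a
model at some handle in $f(V)$, so both agree with $\Psi_*$ on the handles in
$f(U)$. Therefore
\[ u = f^{-1}h_f^{-1}h_{fs}f \]
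fixes every handle in $W$ and every handle in $U$. Now $a_1$, $b_1$ and $c_1$
are nonseparating circles of $U$, and the other Lickorish circles are
nonseparating circles of $W$. By Proposition \ref{prop:rigid}(a), $u$ lies in
$\M$ and fixes them all. So $u$ is central in $\M$, and $u=1$. This proves the
claim.

The claim holds for every $f$, and the twists $s$ generate $\M$. Hence
$h = h_f$ is independent of $f$. Every handle has the form $f(H)$, and
$h(f(H)) = h_f(f(H)) = \Psi_*(f(H))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $g \leq 1$ the group $\T$ is trivial. For $g \geq 3$, take $h$ from
Proposition \ref{prop:global}, and let $f \in \T$. By Proposition
\ref{prop:perm}, $hf(X) = \Psi(f)h(X)$ for every handle $X$. So
$f^{-1}h^{-1}\Psi(f)h$ fixes every handle. By Proposition \ref{prop:rigid}(a)
with $R=S$, it fixes every Lickorish circle. It is therefore central in $\M$,
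and hence trivial. Thus $\Psi(f) = hfh^{-1}$.
\end{proof}

\begin{thebibliography}{XXXX}

\bibitem[A]{a} V. Akin, An algebraic characterization of the point-pushing
subgroup, arXiv:1608.03336.

\bibitem[BLM]{blm} J. S. Birman, A. Lubotzky, and J. McCarthy, Abelian and
solvable subgroups of the mapping class group, Duke Math. J. 50 (1983),
1107--1120.

\bibitem[BM1]{bm1} T. E. Brendle and D. Margalit, Commensurations of the
Johnson kernel, Geom. Topol. 8 (2004), 1361--1384.

\bibitem[BM2]{bm2} T. E. Brendle and D. Margalit, Addendum to: Commensurations
of the Johnson kernel, Geom. Topol. 12 (2008), 97--101.

\bibitem[FIv1]{fiv1} B. Farb and N. V. Ivanov, The Torelli geometry and its
applications, research announcement, arXiv:math/0311123.

\bibitem[FIv2]{fiv2} B. Farb and N. V. Ivanov, Torelli buildings and their
automorphisms, arXiv:1410.6223.

\bibitem[FM]{fm} B. Farb and D. Margalit, {\it A Primer on Mapping Class
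Groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem[FLP]{flp} A. Fathi, F. Laudenbach, and V. Po\'enaru, {\it Travaux de
Thurston sur les surfaces}, Ast\'erisque 66--67, Soc. Math. France, 1979.

\bibitem[I]{i} E. Irmak, Superinjective simplicial maps of complexes of curves
and injective homomorphisms of subgroups of mapping class groups, Topology 43
(2004), 513--541.

\bibitem[IIvM]{iivm} E. Irmak, N. V. Ivanov, and J. D. McCarthy, Automorphisms
of surface braid groups, arXiv:math/0306069.

\bibitem[Iv1]{iv1} N. V. Ivanov, Automorphisms of Teichm\"uller modular groups,
Lecture Notes in Math. 1346, Springer, 1988, 199--270.

\bibitem[Iv2]{iv2} N. V. Ivanov, {\it Subgroups of Teichm\"uller Modular
Groups}, Translations of Mathematical Monographs 115, Amer. Math. Soc., 1992.

\bibitem[Iv3]{iv3} N. V. Ivanov, Automorphisms of complexes of curves and of
Teichm\"uller spaces, Internat. Math. Res. Notices 1997, no. 14, 651--666.

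\bibitem[J]{j} D. Johnson, The structure of the Torelli group I: A finite set
of generators for $\mathcal{I}$, Ann. of Math. 118 (1983), 423--442.

\bibitem[K]{k} Y. Kida, Automorphisms of the Torelli complex and the complex of
separating curves, J. Math. Soc. Japan 63 (2011), 363--417.

\bibitem[MV]{mv} J. D. McCarthy and W. R. Vautaw, Automorphisms of Torelli
groups, arXiv:math/0311250.

\bibitem[Me]{me} G. Mess, The Torelli groups for genus 2 and 3 surfaces,
Topology 31 (1992), 775--790.

\bibitem[P]{p} A. Putman, A note on the connectivity of certain complexes
associated to surfaces, Enseign. Math. 54 (2008), 287--301.

\bibitem[V1]{v1} W. R. Vautaw, Abelian subgroups of the Torelli group, Algebr.
Geom. Topol. 2 (2002), 157--170.

\bibitem[V2]{v2} W. R. Vautaw, {\it Abelian Subgroups and Automorphisms of the
Torelli Group}, Ph.D. thesis, Michigan State University, 2002.

\end{thebibliography}
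\end{document}
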